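\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kon}{\mathcal{K}_0^n}
\newcommand{\rec}{\mathcal{R}_\phi^n}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{Proj}

\title{Reciprocals and Flowers of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
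E.~Milman, V.~Milman and Rotem proved that a convex body is reciprocal if and only if its flower is convex. Both notions are built from the function $1/t$. We determine all decreasing bijections of $[0,\infty]$ that can replace $1/t$ in this theorem, with no regularity assumption. In the plane they are exactly the convex ones. In dimension $n\ge3$ they are described by an explicit condition which does not depend on $n$.

For the powers $t^{-p}$ and $n\ge3$, the theorem holds if and only if $9-4\sqrt5\le p\le 9+4\sqrt5$. For centrally symmetric bodies it holds if and only if $17-12\sqrt2\le p\le17+12\sqrt2$. As an application, every pair of bodies with $h_K^{\lambda}h_T^{1-\lambda}\le1$ can be enlarged to a pair with equality if and only if $\lambda(1-\lambda)\ge\frac1{20}$.
\end{abstract}

\section{Introduction}

This paper determines the scope of the main theorem of E.~Milman, V.~Milman and Rotem \cite{MMR}. We begin with an informal description.

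The reciprocal $K'$ of a convex body $K$ is obtained by moving each supporting hyperplane from distance $t$ to distance $1/t$ from the origin. The flower $K^\clubsuit$ is the star body whose radial function is the support function of $K$. It was shown in \cite{MMR} that $K''=K$ if and only if $K^\clubsuit$ is convex. The proof uses the fact that the spherical inversion preserves spheres, so it is tied to the function $1/t$. The statement, however, makes sense for $t^{-p}$, and indeed for any decreasing bijection of $[0,\infty]$. We will see that it remains true for many of these functions, and we will identify all of them. In particular, the natural guess that it holds for every power is correct in the plane and false in all higher dimensions.

We follow the conventions of \cite{MMR}, and refer to \cite{Sch} for background. Throughout, $n\ge2$ and $\kon$ is the class of closed convex sets $K\subseteq\RR^n$ with $0\in K$. We call $K$ \emph{proper} if it is compact and $0\in\inte K$. The support function $h_K(\xi)=\sup_{x\in K}\ip x\xi$ takes values in $[0,\infty]$. The Alexandrov body of $g:\Sp\to[0,\infty]$ is
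\[
A[g]=\{x\in\RR^n:\ \ip x\theta\le g(\theta)\text{ for all }\theta\in\Sp\}.
\]
We write $B(x,r)$ for the closed Euclidean ball, $B_2^n=B(0,1)$, and $t_+=\max\{t,0\}$. The letter $\phi$ always denotes a decreasing bijection of $[0,\infty]$, and $\psi=\phi^{-1}$. Both are automatically continuous. Convexity and smoothness of $\phi$ refer to its restriction to $(0,\infty)$.

\begin{defn}
Let $K\in\kon$.
\begin{enumerate}
\item The \emph{$\phi$-reciprocal} of $K$ is $K^\phi=A[\phi(h_K)]$.
\item The \emph{$\phi$-flower} of $K$ is the star body with radial function $1/\phi(h_K)$.
\item $K$ is a \emph{$\phi$-reciprocal body} if $(K^\phi)^\psi=K$. The class of these bodies is denoted by $\rec$.
\end{enumerate}
For $\phi(t)=t^{-p}$ we speak of $p$-reciprocal bodies and $p$-flowers.
\end{defn}

Thus the $p$-flower has radial function $h_K^p$, and $p=1$ gives the notions of \cite{MMR}. For all $K,T\in\kon$ we have
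\begin{equation}\label{eq:galois}
T\subseteq K^\phi\iff h_T\le\phi(h_K)\text{ on }\Sp\iff K\subseteq T^\psi .
\end{equation}
It follows formally that both maps reverse inclusions, that $(K^\phi)^\psi\supseteq K$, and that
\[
\rec=\{T^\psi:\ T\in\kon\}.
\]
Our first theorem settles the case of powers.

\begin{thm}\label{thm:power}
Fix $p>0$ and consider the statement
\begin{center}
$(\ast)$\quad $K$ is a $p$-reciprocal body if and only if its $p$-flower is convex.
\end{center}
\begin{enumerate}
\item If $n=2$, then $(\ast)$ holds for all $K\in\kon$.
\item If $n\ge3$, then $(\ast)$ holds for all $K\in\kon$ if and only if $p+\frac1p\le18$, that is,
\[
9-4\sqrt5\le p\le9+4\sqrt5 .
\]
\item If $n\ge3$, then $(\ast)$ holds for all $K\in\kon$ with $K=-K$ if and only if $p+\frac1p\le34$, that is,
\[
17-12\sqrt2\le p\le17+12\sqrt2 .
\]
\item For all $n$ and $p$, $(\ast)$ holds whenever $cB_2^n\subseteq K\subseteq c\sqrt{1+\frac1{3p}}\,B_2^n$ for some $c>0$.
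\end{enumerate}
\end{thm}

The counterexamples outside the two ranges are proper bodies. We now turn to arbitrary functions.

\begin{defn}
We say that $\phi$ is \emph{admissible in dimension $n$} if, for every $K\in\kon$, we have $K\in\rec$ if and only if the $\phi$-flower of $K$ is convex.
\end{defn}

If $\phi$ is convex then its derivative is negative. Wherever $\phi$ is twice differentiable we set
\[
a(h)=h-\frac{\phi(h)}{\phi'(h)}>h,\qquad b(h)=-\frac{\phi''(h)}{\phi'(h)}\ge0 .
\]
For $r>0$, $s\ge0$ and $t\in\RR$ we then define
\begin{equation}\label{eq:gamma}
\Gamma_{r,s}(t)=\frac{\sqrt{1+t^2}}{a(h)}\cdot\frac{a(h)+b(h)(r^2-h^2)}{a(h)+b(h)(r^2+s^2-h^2)},
\qquad\text{where } h=\frac r{\sqrt{1+t^2}} .
\end{equation}

\begin{thm}\label{thm:general}
Let $\phi$ be any decreasing bijection of $[0,\infty]$.
\begin{enumerate}
\item $\phi$ is admissible in dimension $2$ if and only if it is convex.
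\item $\phi$ is admissible in dimension $n\ge3$ if and only if it is convex, of class $C^2$, and $\Gamma_{r,s}$ is convex on $\RR$ for all $r>0$ and $s\ge0$.
\end{enumerate}
\end{thm}

Note that smoothness of $\phi$ is a consequence of admissibility and is not assumed. For $\phi(t)=1/t$ we get $\Gamma_{r,s}(t)=\frac{r(1+t^2)}{2(r^2+s^2)}$, so the theorem of \cite{MMR} is a special case. Example~\ref{exa:perturb} gives an infinite-dimensional family of admissible functions.

Let us indicate how these results relate to earlier work. V.~Milman and Rotem \cite{MR} applied general functions, and positive powers in particular, to flowers. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW} developed the formal theory of order reversing quasi involutions, of which \eqref{eq:galois} is a two-map version, and considered a different one-parameter deformation of reciprocity. We are not aware of an earlier proof of $(\ast)$ for any $p\ne1$. The additive analogue, with $\phi(t)=1-t$, is Maehara's theorem that a non-empty intersection of unit balls is a Minkowski summand of the unit ball \cite{Mae}. It is the starting point of the theory of generating sets, for which Ivanov \cite{Iva} gave a criterion in the smooth case.

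The convexity of $\Gamma_{r,s}$ is a condition of the type introduced by Ma, Trudinger and Wang \cite{MTW} in optimal transport. The principle that such a condition is equivalent to a global support property is due to Loeper \cite{Loe1}; see also \cite{KM,LT}. For $p=1$ the reciprocal bodies are intersections of confocal paraboloids, and the relevant cost is that of the reflector antenna \cite{Loe2}. Our counterexamples follow Loeper's pattern, and our second order estimate is modelled on the estimate of Alvarez, Lasry and Lions \cite{ALL} for convex envelopes. None of these results is used below. The new points are the explicit criterion, its necessity for non-smooth $\phi$, and the sharp ranges of exponents.

Section~\ref{sec:basic} collects general properties and proves the planar part of Theorem~\ref{thm:general}. The higher dimensional part is proved in Section~\ref{sec:tangent}, and Theorem~\ref{thm:power} in Section~\ref{sec:power}. In Section~\ref{sec:appl} we give applications. The first is a multiplicative version of Maehara's theorem, for the geometric means of support functions that appear in \cite{BLYZ}:

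\begin{cor}\label{cor:pairs}
Let $n\ge3$ and $0<\lambda<1$. The following are equivalent:
\begin{enumerate}
\item For all proper $K,T$ with $h_K^\lambda h_T^{1-\lambda}\le1$ on $\Sp$, there are proper $K_1\supseteq K$ and $T_1\supseteq T$ with $h_{K_1}^\lambda h_{T_1}^{1-\lambda}=1$ on $\Sp$.
\item $\lambda(1-\lambda)\ge\frac1{20}$.
\end{enumerate}
For centrally symmetric bodies the same holds with $\frac1{36}$ in place of $\frac1{20}$.
\end{cor}

We also show that admissibility is exactly what is needed for reciprocity to commute with orthogonal projections (Corollary~\ref{cor:proj}).

\section{Properties of $\phi$-reciprocity and $\phi$-flowers}\label{sec:basic}

Let $k_K:\RR^n\to[0,\infty]$ be the $1$-homogeneous function which equals $\phi(h_K)$ on $\Sp$, with $k_K(0)=0$. It is the gauge of the $\phi$-flower, so the $\phi$-flower is convex if and only if $k_K$ is sublinear. One implication in the definition of admissibility always holds:

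\begin{prop}\label{prop:easy}
If the $\phi$-flower of $K\in\kon$ is convex then $K\in\rec$.
\end{prop}

\begin{proof}
If $K$ is bounded then $h_K$ is continuous, so $k_K$ is lower semicontinuous. If $0\in\inte K$ then $k_K$ is finite and sublinear, hence continuous. In both cases $k_K=h_T$ for some $T\in\kon$, and $K=A[h_K]=A[\psi(h_T)]=T^\psi$.

Otherwise $K$ contains a ray $\RR_+e$, and $h_K$ vanishes somewhere on $\Sp$. The convex cone $\{k_K<\infty\}$ contains the half-space $\{\ip e\cdot>0\}$ and is not all of $\RR^n$. It therefore misses $\{\ip e\cdot<0\}$, which means that $h_K=0$ there. Hence $K=\RR_+e=(\RR_+(-e))^\psi$.
\end{proof}

The role of the paraboloids of \cite{MMR} is played by the bodies
\[
P_y=[0,y]^\psi=\{x:\ \ip x\theta\le\psi(\ip y\theta_+)\text{ for all }\theta\in\Sp\}.
\]
If $T=\conv(\{0\}\cup Y)$ is closed, then $T^\psi=\bigcap_{y\in Y}P_y$. We will use the following observation several times:
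\begin{equation}\label{eq:touch}
\text{if }x\in K\subseteq P_y,\ \theta\in\Sp\text{ and }\ip x\theta=\psi(\ip y\theta_+),\text{ then }h_K(\theta)=\ip x\theta .
\end{equation}
Recall also that for $x\in K$ the set $\{\xi:\ h_K(\xi)=\ip x\xi\}$ is a convex cone. Its unit vectors are the \emph{normals} of $K$ at $x$.

The next lemma disposes of the bodies which are not proper.

\begin{lem}\label{lem:improper}
Assume $\phi$ is convex. Then $k_{[0,x]}$ is sublinear for every $x\in\RR^n$, and every $K\in\rec$ which is not proper has a convex $\phi$-flower.
\end{lem}

\begin{proof}
For all real $t$ we have $\phi(t_+)=\sup(\beta-\alpha t)$, where the supremum is over the supporting lines of $\phi$, all of which have $\alpha,\beta>0$. Hence $k_{[0,x]}(\xi)=\sup(\beta|\xi|-\alpha\ip x\xi)$ is sublinear and lower semicontinuous, so it is a support function. Since $\psi$ is convex as well, the same argument shows that $h_{P_y}=\psi(\ip y\cdot_+)$ on $\Sp$.

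Let $K=T^\psi$. If $T$ contains a ray, then $K$ lies in the opposite ray. So $K$ is either a segment $[0,x]$, which we have just treated, or a ray, whose $\phi$-flower is an open half-space together with the origin. If $T$ is bounded then $0\in\inte K$, so $K$ is unbounded and contains a ray. Then $T\subseteq K^\phi$ lies in the opposite ray. Thus $T=[0,y]$, $K=P_y$, and $k_K=\ip y\cdot_+$ is sublinear.
\end{proof}

For proper bodies we have the following description of the normals.

\begin{lem}\label{lem:contact}
Let $K\in\rec$ be proper and let $\theta_0$ be a normal of $K$ at $x$. Then $\theta_0=\sum_{i=1}^m\lambda_i\theta_i$, where $\lambda_i>0$, each $\theta_i$ is a normal of $K$ at $x$, and there are $y_i\in K^\phi$ with
\[
K\subseteq P_{y_i},\qquad \ip{y_i}{\theta_i}=\phi(\ip x{\theta_i}).
\]
\end{lem}

\begin{proof}
The body $T=K^\phi$ is proper, and $K=A[g]$ where $g=\psi(h_T)$ is positive and continuous. Hence the polar body $K^\circ$ is the convex hull of the compact set $\{\theta/g(\theta):\theta\in\Sp\}$. Write $\theta_0/h_K(\theta_0)\in K^\circ$ as a convex combination, with positive weights, of points $\theta_i/g(\theta_i)$. Taking the scalar product with $x$ gives $\ip x{\theta_i}=g(\theta_i)$ for all $i$. Now choose $y_i\in T$ with $\ip{y_i}{\theta_i}=h_T(\theta_i)$.
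\end{proof}

\begin{rem}
If $K$ has a unique normal at each boundary point, then $\theta_i=\theta_0$ and the lemma gives $k_K=h_{K^\phi}$. So for smooth proper bodies the theorem of \cite{MMR} holds for every $\phi$. The whole difficulty lies at the singular points.
\end{rem}

Convexity of $k_K$ will be checked through a version of Schwarz's classical criterion.

\begin{lem}\label{lem:schwarz}
Let $k:\RR^n\to\RR$ be continuous and $1$-homogeneous. Assume that for every $\theta\in\Sp$ there is $y\in\RR^n$ such that $k(\theta)=\ip y\theta$ and, for every $w\perp\theta$,
\[
k(\theta+\epsilon w)\ge\ip y{\theta+\epsilon w}-o(\epsilon^2)\qquad(\epsilon\to0).
\]
Then $k$ is convex.
\end{lem}

\begin{proof}
By homogeneity the same estimate holds at every $\theta\ne0$ and for every $w\in\RR^n$. So the restriction $f$ of $k$ to a segment that avoids the origin satisfies
\[
\liminf_{\epsilon\to0}\epsilon^{-2}\big(f(t+\epsilon)+f(t-\epsilon)-2f(t)\big)\ge0
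\]
at all interior points. If $\delta>0$ and $\ell$ is affine, then $f(t)+\delta t^2-\ell(t)$ has no interior local maximum. Hence $f(t)+\delta t^2$ is convex, and so is $f$. Segments through the origin are handled by continuity.
\end{proof}

We can now prove one direction of the planar theorem.

\begin{prop}\label{prop:plane}
A convex $\phi$ is admissible in dimension $2$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:easy} and Lemma~\ref{lem:improper}, it suffices to check the hypothesis of Lemma~\ref{lem:schwarz} for $k_K$, where $K\in\mathcal R_\phi^2$ is proper. Fix $\theta_0\in S^1$, choose $x\in K$ at which it is a normal, and apply Lemma~\ref{lem:contact}. If $\theta_i=\theta_0$ for some $i$, then $k_K\ge\ip{y_i}\cdot$ with equality at $\theta_0$. Otherwise $\theta_0$ lies strictly between two of the $\theta_i$, since all of them lie in the half-plane $\{\ip x\cdot>0\}$. Then $h_K=\ip x\cdot$ near $\theta_0$. So near $\theta_0$ the function $k_K$ agrees with the sublinear function $k_{[0,x]}$, which has a supporting linear functional at $\theta_0$.
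\end{proof}

The converse holds in every dimension. It completes the proof of the first part of Theorem~\ref{thm:general}.

\begin{prop}\label{prop:convex-needed}
If $\phi$ is admissible in some dimension $n\ge2$, then $\phi$ is convex.
\end{prop}

\begin{proof}
Assume $\phi$ is not convex. We first find a centered ellipse which touches the graph of $\phi$ from below at two points.

The convex envelope $\check\phi$ satisfies $\phi(c)(1-s/c)\le\check\phi(s)\le\phi(s)$ for all $c>0$. So it is positive, tends to $\infty$ at $0$, and tends to $0$ at $\infty$. It is affine on each component of $\{\check\phi<\phi\}$, so such a component is an interval $(s_1,s_2)$ with $0<s_1<s_2<\infty$. Fix $s_0\in(s_1,s_2)$. We obtain $\alpha,\beta>0$ such that $\alpha s+\beta\phi(s)\ge1$ for all $s>0$, with equality at $s_1$ and $s_2$ but not at $s_0$.

For small $|\epsilon|$ and small $\delta\ge0$ put
\[
\Lambda(s,t)=\big((\alpha+\epsilon)s+\beta t\big)^2+\delta s^2,\qquad
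m_-=\min_{0<s\le s_0}\Lambda(s,\phi(s)),\qquad m_+=\min_{s\ge s_0}\Lambda(s,\phi(s)).
\]
The minima are attained in a fixed compact subset of $(0,\infty)$, so they are continuous in $(\epsilon,\delta)$. At $(0,0)$ we have $m_\pm=1<\Lambda(s_0,\phi(s_0))$. Let $\delta=0$. If $\epsilon>0$ then $\sqrt{m_-}\le1+\epsilon s_1<1+\epsilon s_0\le\sqrt{m_+}$. If $\epsilon<0$ then $\sqrt{m_+}\le1+\epsilon s_2<1+\epsilon s_0\le\sqrt{m_-}$. By the intermediate value theorem there are small $\delta>0$ and $\epsilon$ for which
\[
m_-=m_+=:m<\Lambda(s_0,\phi(s_0)).
\]
On the positive quadrant $\Lambda$ increases in $t$. So the ellipse $\{\Lambda\le m\}$ has no point above the graph of $\phi$, and it touches the graph on both sides of $s_0$.

Choose $x,y\in\RR^2\subseteq\RR^n$ such that this ellipse is the image of $B_2^n$ under $\theta\mapsto(\ip x\theta,\ip y\theta)$. Then $x\in K:=P_y$, and the two touching points come from unit vectors $\theta_1,\theta_2\in\RR^2$. The arc between them contains a vector $\theta_0$ with $\ip x{\theta_0}=s_0$. By \eqref{eq:touch}, $\theta_1$ and $\theta_2$ are normals of $K$ at $x$, and hence so is $\theta_0$. As $K\in\rec$, the function $k_K$ is sublinear. It agrees with $\ip y\cdot$ at $\theta_1$ and $\theta_2$, so $\phi(s_0)=k_K(\theta_0)\le\ip y{\theta_0}$. This gives $\Lambda(s_0,\phi(s_0))\le m$, a contradiction.
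\end{proof}

\section{Tangent bodies and a proof of Theorem \ref{thm:general}}\label{sec:tangent}

In this section $\phi$ is convex. Let $D\subseteq(0,\infty)$ be the set of points at which the right derivative of $\phi$ is differentiable. The complement of $D$ is a null set, and at each point of $D$ the function $\phi$ has a second order Taylor expansion.

Let $x\in\RR^n$ and $\theta\in\Sp$ satisfy $h=\ip x\theta\in D$, and write $a=a(h)$, $b=b(h)$. Define
\[
y(x,\theta)=|\phi'(h)|\,(a\theta-x),\qquad\text{so that}\quad\ip{y(x,\theta)}\theta=\phi(h).
\]
On $\theta^\perp$ we consider the positive definite form $Q_{x,\theta}(w)=a|w|^2+b\ip xw^2$ and its dual form
\begin{equation}\label{eq:dual}
Q^*_{x,\theta}(v)=\max_{w\perp\theta}\big(2\ip vw-Q_{x,\theta}(w)\big)=\frac1a\left(|v|^2-\frac{b\ip xv^2}{a+b(|x|^2-h^2)}\right).
\end{equation}
The next lemma says that $P_{y(x,\theta)}$ is the only body $P_y$ which passes through $x$ with normal $\theta$, and that $Q^*_{x,\theta}$ is its second fundamental form there.

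\begin{lem}\label{lem:tangent}
Let $y=y(x,\theta)$, and put $G(\xi)=\psi(\ip y\xi_+)-\ip x\xi$ for $\xi\in\Sp$.
\begin{enumerate}
\item $G(\theta)=0$ and $G(\xi)\ge\frac a2|\xi-\theta|^2$. In particular $x\in B(x-a\theta,a)\subseteq P_y$.
\item For $w\perp\theta$ we have $G\big(\frac{\theta+w}{|\theta+w|}\big)=\frac12Q_{x,\theta}(w)+o(|w|^2)$ as $w\to0$.
\item If $x\in P_{\tilde y}$ and $\ip{\tilde y}\theta=\phi(h)$, then $\tilde y=y$.
\item Let $v\perp\theta$, $z\in\RR^n$ and $x_\epsilon=x+\epsilon v+\epsilon^2z$. For all small $\epsilon>0$, we have $x_\epsilon\in P_y$ if $2\ip z\theta+Q^*_{x,\theta}(v)<0$, and $x_\epsilon\notin P_y$ if $2\ip z\theta+Q^*_{x,\theta}(v)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=\ip x\xi-h+\frac a2|\xi-\theta|^2$. Since $\ip\theta\xi=1-\frac12|\xi-\theta|^2$, we have $\ip y\xi=\phi(h)+\phi'(h)\delta$. Therefore
\[
G(\xi)=\frac a2|\xi-\theta|^2+\Big[\psi\big((\phi(h)+\phi'(h)\delta)_+\big)-h-\delta\Big].
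\]
The bracket is non-negative because $\psi$ is convex, so $\psi(\ip y\xi_+)\ge\ip{x-a\theta}\xi+a$. This proves (1). Inverting the Taylor expansion of $\phi$ at $h$ shows that the bracket equals $\frac b2\delta^2+o(\delta^2)$. For $\xi=\frac{\theta+w}{|\theta+w|}$ we have $\delta=\ip xw+O(|w|^2)$ and $|\xi-\theta|^2=|w|^2+O(|w|^4)$, which gives (2).

For (3), we have $\ip{\tilde y}\xi\le\phi(\ip x\xi)$ for unit vectors $\xi$ near $\theta$, with equality at $\theta$. Differentiating along the sphere gives $\tilde y-\phi(h)\theta=\phi'(h)(x-h\theta)$, that is, $\tilde y=y$.

For (4), note that $x_\epsilon\in P_y$ if and only if
\[
\Delta(\xi):=\epsilon\ip v{\xi-\theta}+\epsilon^2\ip z\xi-G(\xi)\le0\quad\text{for all }\xi\in\Sp .
\]
By (1) this inequality holds when $|\xi-\theta|\ge C\epsilon$, with $C$ independent of $\epsilon$. The remaining $\xi$ have the form $\frac{\theta+\epsilon w}{|\theta+\epsilon w|}$ with $w\perp\theta$ bounded. By (2), uniformly for $w$ in any bounded set,
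\[
\Delta(\xi)=\epsilon^2\Big(\ip vw-\tfrac12Q_{x,\theta}(w)+\ip z\theta\Big)+o(\epsilon^2).
\]
Maximizing over $w$ and using \eqref{eq:dual} gives the claim.
\end{proof}

We can now explain the origin of $\Gamma_{r,s}$. Let $x=re+sv$, where $e,v$ are orthonormal, $r>0$ and $s\ge0$. Every unit vector $\theta\perp v$ with $\ip x\theta>0$ can be written as
\[
\theta=\frac{e+\zeta}{\sqrt{1+|\zeta|^2}},\qquad\zeta\perp e,v .
\]
Then $\ip x\theta=r/\sqrt{1+|\zeta|^2}$, and comparing \eqref{eq:gamma} with \eqref{eq:dual} gives $\sqrt{1+|\zeta|^2}\,Q^*_{x,\theta}(v)=\Gamma_{r,s}(|\zeta|)$. For such vectors, a relation $\theta_0=\sum\lambda_i\theta_i$ with $\lambda_i>0$ is the same as a convex combination $\zeta_0=\sum\rho_i\zeta_i$, where $\rho_i=\lambda_i\sqrt{1+|\zeta_0|^2}/\sqrt{1+|\zeta_i|^2}$. Hence
\begin{equation}\label{eq:transfer}
\sqrt{1+|\zeta_0|^2}\,\Big(\sum_i\lambda_iQ^*_{x,\theta_i}(v)-Q^*_{x,\theta_0}(v)\Big)=\sum_i\rho_i\Gamma_{r,s}(|\zeta_i|)-\Gamma_{r,s}(|\zeta_0|).
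\end{equation}
We will also keep track of the squared tangent of the angle between $x$ and $\theta$. With $t=|\zeta|$ it equals
\begin{equation}\label{eq:u}
u(x,\theta):=\frac{|x|^2}{\ip x\theta^2}-1=\frac{s^2}{r^2}+\Big(1+\frac{s^2}{r^2}\Big)t^2=:u_{r,s}(t).
\end{equation}

We prove the sufficiency of our condition in a localized form, which is needed for parts (3) and (4) of Theorem~\ref{thm:power}.

\begin{prop}\label{prop:suff}
Let $\phi$ be convex and $C^2$, and let $u_0\in(0,\infty]$. Assume that each $\Gamma_{r,s}$ is convex on the interval $\{t:\ u_{r,s}(t)\le u_0\}$. Let $K\in\rec$ be proper, and assume that $u(x,\theta)\le u_0$ whenever $\theta$ is a normal of $K$ at $x$. Then the $\phi$-flower of $K$ is convex.
\end{prop}

\begin{proof}
Fix $\theta_0\in\Sp$ and choose $x\in K$ at which it is a normal. Take $\theta_i,\lambda_i,y_i$ from Lemma~\ref{lem:contact}, and write $Q_i=Q_{x,\theta_i}$. By Lemma~\ref{lem:tangent}(3) we have $y_i=y(x,\theta_i)$. Since $K\subseteq P_{y_i}$, part (2) of that lemma gives
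\begin{equation}\label{eq:upper}
h_K(\theta_i+w)\le\ip x{\theta_i+w}+\tfrac12Q_i(w)+o(|w|^2)\qquad(w\perp\theta_i,\ 1\le i\le m).
\end{equation}
Our goal is a similar estimate at $\theta_0$.

Let $V=\{\theta_1,\dots,\theta_m\}^\perp$, so that $V\subseteq\theta_0^\perp$. We claim that
\begin{equation}\label{eq:subadd}
Q_0^*(v)\le\sum_{i=1}^m\lambda_iQ_i^*(v)\qquad\text{for all }v\in V.
\end{equation}
We may assume that $|v|=1$ and $\ip xv\ge0$. Then $x=re+sv$ as above, and $r>0$ because $\ip x{\theta_0}>0$. The function $\Gamma_{r,s}$ is even, and it is convex on the symmetric interval $\{u_{r,s}\le u_0\}$. So $\zeta\mapsto\Gamma_{r,s}(|\zeta|)$ is convex on the corresponding ball, which contains all the $\zeta_i$ by \eqref{eq:u}. Now \eqref{eq:subadd} follows from \eqref{eq:transfer}.

Fix $w\perp\theta_0$. Let $R_i$ be the positive definite operator on $\theta_i^\perp$ with $Q_i^*(v)=\ip{R_iv}v$. It is the inverse of the operator of $Q_i$. The form $\sum\lambda_iQ_i^*$ is positive definite on $V$, so there is $v\in V$ with $w-\sum\lambda_iR_iv\in V^\perp$. Setting $w_i=R_iv\in\theta_i^\perp$, we get
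\[
w=\sum_{i=1}^m(\lambda_iw_i+c_i\theta_i)\quad\text{for some }c_i\in\RR,
\qquad
\sum_{i=1}^m\lambda_iQ_i(w_i)=\sum_{i=1}^m\lambda_iQ_i^*(v)=\ip vw .
\]
By \eqref{eq:subadd} and \eqref{eq:dual},
\[
\sum_{i=1}^m\lambda_iQ_i(w_i)=2\ip vw-\sum_{i=1}^m\lambda_iQ_i^*(v)\le2\ip vw-Q_0^*(v)\le Q_0(w).
\]
Next, $\theta_0+\epsilon w=\sum_i\big((\lambda_i+\epsilon c_i)\theta_i+\epsilon\lambda_iw_i\big)$, and $\lambda_i+\epsilon c_i>0$ for small $|\epsilon|$. The sublinearity of $h_K$ and \eqref{eq:upper} yield
\begin{align*}
h_K(\theta_0+\epsilon w)&\le\ip x{\theta_0+\epsilon w}+\frac{\epsilon^2}2\sum_{i=1}^m\frac{\lambda_i^2}{\lambda_i+\epsilon c_i}Q_i(w_i)+o(\epsilon^2)\\
&\le\ip x{\theta_0+\epsilon w}+\frac{\epsilon^2}2Q_0(w)+o(\epsilon^2).
\end{align*}
Put $y_0=y(x,\theta_0)$ and $\xi_\epsilon=\frac{\theta_0+\epsilon w}{|\theta_0+\epsilon w|}$. By Lemma~\ref{lem:tangent}(2), the last estimate says that $h_K(\xi_\epsilon)\le\psi(\ip{y_0}{\xi_\epsilon})+o(\epsilon^2)$. As $\phi$ is decreasing and locally Lipschitz, we conclude that $k_K(\xi_\epsilon)\ge\ip{y_0}{\xi_\epsilon}-o(\epsilon^2)$. Moreover $k_K(\theta_0)=\ip{y_0}{\theta_0}$. By Lemma~\ref{lem:schwarz}, $k_K$ is convex.
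\end{proof}

In the opposite direction, a failure of convexity of $\Gamma_{r,s}$ can be detected on the edge of an intersection of two bodies $P_y$. Here no smoothness of $\phi$ is required.

\begin{prop}\label{prop:nec}
Let $n\ge3$ and let $\phi$ be convex. Let $t_0=\rho_1t_1+\rho_2t_2$, where $t_1<t_2$, $\rho_i>0$ and $\rho_1+\rho_2=1$. Assume that $r/\sqrt{1+t_i^2}\in D$ for $i=0,1,2$, and that
\[
\Gamma_{r,s}(t_0)>\rho_1\Gamma_{r,s}(t_1)+\rho_2\Gamma_{r,s}(t_2).
\]
With $e_1,e_2,e_3$ orthonormal, set
\[
x=re_1+se_3,\qquad\theta_i=\frac{e_1+t_ie_2}{\sqrt{1+t_i^2}},\qquad y_i=y(x,\theta_i).
\]
Let $K\in\kon$ satisfy $0\in\inte K$ and $K\subseteq P_{y_1}\cap P_{y_2}$, and assume that $K$ coincides with $P_{y_1}\cap P_{y_2}$ in a neighborhood of $x$. Then the $\phi$-flower of $K$ is not convex.
\end{prop}

\begin{proof}
Write $\theta_0=\lambda_1\theta_1+\lambda_2\theta_2$, $v=e_3$ and $Q_i=Q_{x,\theta_i}$. By \eqref{eq:transfer}, $Q_0^*(v)>\lambda_1Q_1^*(v)+\lambda_2Q_2^*(v)$. Since $\theta_1$ and $\theta_2$ are linearly independent, for any $\eta>0$ we can choose $z$ with
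\[
2\ip z{\theta_i}+Q_i^*(v)=-\eta\qquad(i=1,2).
\]
If $\eta$ is small then $2\ip z{\theta_0}+Q_0^*(v)>0$. By Lemma~\ref{lem:tangent}(4), for small $\epsilon>0$ the point $x+\epsilon v+\epsilon^2z$ belongs to $K$ but not to $P_{y_0}$.

Suppose that $k_K$ is sublinear. It is finite, so there is $\tilde y$ with $\ip{\tilde y}\cdot\le k_K$ and equality at $\theta_0$. The inequality implies that $K\subseteq P_{\tilde y}$. We have $x\in K$ by Lemma~\ref{lem:tangent}(1). By \eqref{eq:touch}, $\theta_1$ and $\theta_2$ are normals of $K$ at $x$, and hence so is $\theta_0$. Thus $\ip{\tilde y}{\theta_0}=\phi(\ip x{\theta_0})$, and Lemma~\ref{lem:tangent}(3) gives $\tilde y=y_0$. So $K\subseteq P_{y_0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) was proved in Section~\ref{sec:basic}, so let $n\ge3$. The sufficiency in part (2) follows from Proposition~\ref{prop:easy}, Lemma~\ref{lem:improper}, and Proposition~\ref{prop:suff} with $u_0=\infty$.

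Conversely, let $\phi$ be admissible. It is convex by Proposition~\ref{prop:convex-needed}. Every body $P_{y_1}\cap P_{y_2}$ belongs to $\rec$ and contains $0$ in its interior. So by Proposition~\ref{prop:nec}, each $\Gamma_{r,s}$ satisfies the convexity inequality for all triples in the dense set $\{t:\ r/\sqrt{1+t^2}\in D\}$. It remains to show that $\phi$ is $C^2$, for then $D=(0,\infty)$.

Fix a compact interval $I\subseteq(0,\infty)$ and $r>\max I$. On $I$ the variable $t=\sqrt{r^2/h^2-1}$ is a smooth function of $h$. The convexity inequality bounds the difference quotients of $\Gamma_{r,s}$ on bounded sets. Hence each $\Gamma_{r,s}$, viewed as a function of $h\in I\cap D$, is Lipschitz.

First take $s=0$. Since $\Gamma_{r,0}=r/(ha)$, the function $1/a$ is Lipschitz on $I\cap D$. The functions $\phi$ and $|\phi'|$ are bounded above and away from zero on $I\cap D$, and so are $a$ and $a-h$. Therefore $a$ and $\phi'=-\phi/(a-h)$ are Lipschitz on $I\cap D$. The right derivative of $\phi$ is monotone and $D$ is dense, so $\phi'$ exists everywhere and is locally Lipschitz. In particular $b$ is bounded on $I\cap D$.

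Now take $s=1$ and put $M=r^2+1-h^2$. The function
\[
\tau=1-\frac{\Gamma_{r,1}}{\Gamma_{r,0}}=\frac b{a+bM}
\]
is Lipschitz on $I\cap D$, and $1-M\tau=a/(a+bM)$ is bounded away from zero. Hence $b=a\tau/(1-M\tau)$ is Lipschitz on $I\cap D$. So $\phi''=-b\phi'$ agrees almost everywhere with a continuous function. Since $\phi'$ is locally absolutely continuous, $\phi$ is $C^2$.
\end{proof}

\section{Power functions and a proof of Theorem \ref{thm:power}}\label{sec:power}

Let $\phi(t)=t^{-p}$ and $q=1/p$. Then $a=(1+q)h$ and $a/b=qh^2$. Write $\sigma=s^2/r^2$ and $u=u_{r,s}(t)=\sigma+(1+\sigma)t^2$. Since $r^2-h^2=h^2t^2$ and $r^2+s^2-h^2=h^2u$, we have
\[
\Gamma_{r,s}(t)=\frac{(1+t^2)(q+t^2)}{(1+q)\,r\,(q+u)} .
\]
Put $U=q+u$. Then $(1+\sigma)(1+t^2)=U-(q-1)$ and $(1+\sigma)(q+t^2)=U+(q-1)\sigma$, so
\[
(1+q)\,r\,(1+\sigma)^2\,\Gamma_{r,s}=U+(q-1)(\sigma-1)-\frac{(q-1)^2\sigma}U .
\]
We differentiate twice, using $U''=2(1+\sigma)$ and $(U')^2=4(1+\sigma)(u-\sigma)$. The result is
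\begin{equation}\label{eq:second}
\frac{(1+q)\,r\,(1+\sigma)}2\,\Gamma_{r,s}''=1-(q-1)^2\,\frac{\sigma(3u-q-4\sigma)}{(q+u)^3}=1-\kappa F(\mu,\nu),
\end{equation}
where
\[
\kappa=p+\frac1p-2,\qquad\mu=p\sigma,\qquad\nu=pu,\qquad F(\mu,\nu)=\frac{\mu(3\nu-1-4\mu)}{(1+\nu)^3}.
\]
As $s$ and $t$ vary, $(\mu,\nu)$ takes every value with $0\le\mu\le\nu$. The constants in Theorem~\ref{thm:power} come from the following bounds.

\begin{lem}\label{lem:F}
Let $0\le\mu\le\nu$. Then $F(\mu,\nu)\le\frac1{16}$. If $\nu\le1$ then $F(\mu,\nu)\le\frac1{32}$, and if $\nu\le\frac13$ then $F(\mu,\nu)\le0$. Moreover $F(1,3)=\frac1{16}$ and $F(\frac14,1)=\frac1{32}$.
\end{lem}

\begin{proof}
The case $\nu\le\frac13$ and the two values are immediate. For $\nu>\frac13$ we use $\mu(3\nu-1-4\mu)\le\frac1{16}(3\nu-1)^2$ and the identities
\[
(1+\nu)^3-(3\nu-1)^2=\nu(\nu-3)^2,\qquad
(1+\nu)^3-2(3\nu-1)^2=(1-\nu)(14\nu-\nu^2-1).
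\]
The first expression is non-negative for all $\nu\ge0$, and the second for $\frac13\le\nu\le1$.
\end{proof}

Central symmetry corresponds exactly to the restriction $\nu\le1$:

\begin{lem}\label{lem:sym}
Let $\phi(t)=t^{-p}$.
\begin{enumerate}
\item If $K=-K\in\rec$ is proper and $\theta_0$ is a normal of $K$ at $x$, then $u(x,\theta_0)\le1/p$.
\item If $\ip x\theta>0$ and $u(x,\theta)<1/p$, then $x\in\inte P_{-y(x,\theta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h=\ip x\theta>0$ and $y=y(x,\theta)$ we have
\begin{equation}\label{eq:xy}
\frac{\ip xy}{|\phi'(h)|}=ah-|x|^2=h^2\big(q-u(x,\theta)\big).
\end{equation}

For (1), take $\theta_i,\lambda_i,y_i$ from Lemma~\ref{lem:contact}, so that $y_i=y(x,\theta_i)$. Let $\xi_i=2\ip{\theta_i}{y_i}y_i/|y_i|^2-\theta_i$. This is a unit vector with $\ip{y_i}{\xi_i}=\ip{y_i}{\theta_i}>0$. Since $-x\in K\subseteq P_{y_i}$, we get
\[
\ip x{\theta_i}-\frac{2\ip{\theta_i}{y_i}\ip x{y_i}}{|y_i|^2}=\ip{-x}{\xi_i}\le\psi(\ip{y_i}{\theta_i})=\ip x{\theta_i}.
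\]
Hence $\ip x{y_i}\ge0$, and by \eqref{eq:xy} we have $\ip x{\theta_i}\ge|x|/\sqrt{1+q}$. As $\sum\lambda_i\ge|\theta_0|=1$, the same bound holds for $\theta_0$.

For (2), we have $|2x-a\theta|^2=a^2-4(ah-|x|^2)<a^2$ by \eqref{eq:xy}. So $-x$ is an interior point of $B(x-a\theta,a)$, which is contained in $P_y$ by Lemma~\ref{lem:tangent}(1). Finally, $P_{-y}=-P_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Part (1) follows from Proposition~\ref{prop:plane}. By \eqref{eq:second} and Lemma~\ref{lem:F}, all the functions $\Gamma_{r,s}$ are convex if and only if $\kappa\le16$. So part (2) follows from Theorem~\ref{thm:general}.

For the positive assertions in (3) and (4), Proposition~\ref{prop:easy} and Lemma~\ref{lem:improper} allow us to assume that $K$ is a proper $p$-reciprocal body, and we must show that its $p$-flower is convex. If $\kappa\le32$, then $\Gamma''_{r,s}\ge0$ wherever $u_{r,s}\le1/p$. By Lemma~\ref{lem:sym}(1), Proposition~\ref{prop:suff} applies to every symmetric $K$ with $u_0=1/p$. For arbitrary $p$, we have $\Gamma''_{r,s}\ge0$ wherever $u_{r,s}\le\frac1{3p}$. The inclusions in (4) give $u(x,\theta)\le\frac1{3p}$ for every normal $\theta$ at $x$, so Proposition~\ref{prop:suff} applies again.

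It remains to find a symmetric counterexample when $\kappa>32$ and $n\ge3$. Choose $(\mu,\nu)$ near $(\frac14,1)$ with $\nu<1$ and $\kappa F(\mu,\nu)>1$. This gives $r,s,t_0$ with $\Gamma''_{r,s}(t_0)<0$ and $u_{r,s}(t_0)<1/p$. Take $t_1=t_0-\epsilon$ and $t_2=t_0+\epsilon$ for a small $\epsilon>0$. Then the convexity inequality fails at these three points, and $u_{r,s}(t_i)<1/p$. With $x$ and $y_i$ as in Proposition~\ref{prop:nec}, let
\[
K=\big(\conv\{\pm y_1,\pm y_2\}\big)^\psi=P_{y_1}\cap P_{y_2}\cap P_{-y_1}\cap P_{-y_2}.
\]
This is a symmetric $p$-reciprocal body with $0\in\inte K$. By Lemma~\ref{lem:sym}(2) it coincides with $P_{y_1}\cap P_{y_2}$ near $x$. By Proposition~\ref{prop:nec} its $p$-flower is not convex.

In both (2) and (3) the counterexamples are proper, by Lemma~\ref{lem:improper}.
\end{proof}

\section{Applications}\label{sec:appl}

For a proper body $K$, the $\phi$-flower is convex if and only if $h_{K^\phi}=\phi(h_K)$ on $\Sp$. We use this reformulation twice.

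\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Let $p=\lambda/(1-\lambda)$ and $\phi(t)=t^{-p}$. Then $1/(\lambda(1-\lambda))=p+\frac1p+2$, and the inequality $h_K^\lambda h_T^{1-\lambda}\le1$ means that $T\subseteq K^\phi$.

If $p+\frac1p\le18$, take $K_1=(K^\phi)^\psi\supseteq K$ and $T_1=K_1^\phi=K^\phi\supseteq T$. Since $K_1\in\rec$, Theorem~\ref{thm:power} gives $h_{T_1}=h_{K_1}^{-p}$.

If $p+\frac1p>18$, let $K\in\rec$ be a proper body whose $p$-flower is not convex, and let $T=K^\phi$. If $K_1$ and $T_1$ existed, then $K_1\subseteq T_1^\psi\subseteq T^\psi=K$. So $K_1=K$ and $k_K=h_{T_1}$ would be convex, a contradiction.

The maps $K\mapsto K^\phi$ and $T\mapsto T^\psi$ preserve central symmetry, so the symmetric case follows in the same way from part (3) of Theorem~\ref{thm:power}.
\end{proof}

It was deduced in \cite{MMR} that on reciprocal bodies the map $K\mapsto K'$ commutes with orthogonal projections. This property turns out to be equivalent to admissibility. Below, reciprocals of subsets of a subspace $E$ are taken inside $E$.

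\begin{cor}\label{cor:proj}
For a convex $\phi$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is admissible in dimension $n$.
\item $(\proj_EK)^\phi=\proj_E(K^\phi)$ for every proper $K\in\rec$ and every subspace $E$.
\item $\proj_EK$ is a $\phi$-reciprocal body in $E$ for every proper $K\in\rec$ and every subspace $E$.
\end{enumerate}
In particular, for $n\ge3$ the class of proper $p$-reciprocal bodies is closed under orthogonal projections if and only if $p+\frac1p\le18$.
\end{cor}

\begin{proof}
The support function of a projection onto $E$ is the restriction of the support function to $E$. Under (1) we have $h_{K^\phi}=\phi(h_K)$ on $\Sp$, and restricting to $E$ gives (2) and (3).

For the converse implications, it suffices by Proposition~\ref{prop:easy} and Lemma~\ref{lem:improper} to show that $k_K$ is convex for proper $K\in\rec$. Applying (2) to lines gives $k_K=h_{K^\phi}$. Applying (3) to planes and using Proposition~\ref{prop:plane} shows that $k_K$ is convex on every $2$-dimensional subspace, and hence on $\RR^n$.
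\end{proof}

We end by showing that the admissible class contains many functions which are not powers.

\begin{example}\label{exa:perturb}
Assume $p+\frac1p<18$, and let $\phi(h)=h^{-p}e^{\eta(\log h)}$ with $\eta\in C^4(\RR)$. If the first four derivatives of $\eta$ are uniformly small enough, depending only on $p$, then $\phi$ is admissible in every dimension.

Indeed, such a $\phi$ is a convex decreasing bijection. As functions of $\log h$, the quantities $\alpha=a/h$ and $\gamma=a/(bh^2)$ are uniformly $C^2$-close to the constants $1+q$ and $q$. With $\omega=1/(1+t^2)$ and $\sigma=s^2/r^2$, formula \eqref{eq:gamma} reads
\[
r(1+\sigma)\Gamma_{r,s}(t)=(1+t^2)H,\qquad H=\frac1\alpha\cdot\frac{1+(\gamma-1)\omega}{1+(\gamma-1)\omega/(1+\sigma)} .
\]
Here $H$ is a smooth function of $(\alpha,\gamma,\omega,\frac1{1+\sigma})$ near the compact set $\{(1+q,q)\}\times[0,1]^2$. For $j=1,2$, the $j$-th derivatives of $\omega$ and of $\log h$ with respect to $t$ are $O((1+t^2)^{-j/2})$. Hence the second derivative of $(1+t^2)H$ is close to its value for $\eta=0$, uniformly in $r$, $s$ and $t$. By \eqref{eq:second} and Lemma~\ref{lem:F}, that value is at least $\frac2{1+q}\big(1-\frac\kappa{16}\big)>0$. So every $\Gamma_{r,s}$ is convex, and Theorem~\ref{thm:general} applies.
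\end{example}

\end{document}
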